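\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[description]{font=\normalfont\scshape}
\newtheoremstyle{repeat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{repeat}
\newtheorem*{repeated-theorem}{Repeat}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\newcommand{\Bil}{\mathbf{Bil}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\DeclarePairedDelimiter{\linspan}{\langle}{\rangle}
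\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title[A short proof that bilinear spaces are simple unstable]{A short proof that bilinear spaces over a fixed field are simple unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamsma proved that the positive theory of bilinear spaces over a fixed field is simple and unstable, and that its non-dividing relation is linear independence. We prove this directly from the definition of dividing, for every field and for arbitrary, symmetric and alternating forms. The terms of an indiscernible sequence can all be sent to the first term by a single linear map, and such a map gives an explicit formula for a bilinear space that witnesses non-dividing. No Kim--Pillay theorem, independence theorem or extraction of indiscernibles is needed. We also recover the description of the existentially closed models and the category-theoretic version of the theorem, including canonicity.
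\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}
Infinite dimensional vector spaces with a non-degenerate bilinear form over a finite field provide standard examples of simple unstable theories \cite{CH03}. Over an infinite field the two-sorted first-order theory is no longer simple \cite{Gra99}. Kamsma \cite{Kam23} showed that simplicity returns if the field is not allowed to vary between models, which can be arranged by working in positive logic.

The proof in \cite{Kam23} is axiomatic. Linear independence is shown to have ten properties in a category of bilinear spaces, these are transferred to the existentially closed models, and then Ben-Yaacov's Kim--Pillay theorem for positive logic \cite[Theorem 1.51]{BY03b} identifies the relation with non-dividing. The later treatments that we know of are axiomatic too. Kamsma and Rosick\'y \cite{KR24} give criteria for lifting such properties along a functor, with bilinear spaces as a motivating example. Due\~nez and Iovino \cite[Theorem 3.3 and Remark 3.4]{DI26} treat finite fields by checking the hypotheses of the classical Kim--Pillay theorem \cite{KP97}.

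In this paper we compute dividing directly. Suppose that we are given many copies of a bilinear space $B$ inside a bilinear space $W$, and that we want new vectors that relate to each copy in the same prescribed way. If a single linear map $W \to B$ sends every copy back onto $B$, then a three-term formula produces these vectors (Lemma \ref{lem:amalgamation}). The map need not respect the forms, and for the terms of an indiscernible sequence it always exists (Lemma \ref{lem:left-inverse}). The closest earlier argument that we know of is in Bossut's work on the two-sorted theory \cite{Bos23}, see section \ref{sec:comparison}.

\textbf{Main results.} Let $K$ be any field. As in \cite{Kam23}, $T_K^*$ denotes the positive theory of all, of all symmetric, or of all alternating $K$-bilinear spaces, and $\Bil_K^*$ denotes the corresponding category. We write $\ind$ for linear independence. Our goal is a new proof of the following theorem.
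\begin{theorem}[{\cite[Theorem 1.3]{Kam23}}]
\label{thm:main}
Let $M$ be an e.c.\ model of $T_K^*$, let $C \subseteq M$ and let $\bar{a}, \bar{b}$ be tuples in $M$ of any length. Then $\tp(\bar{a}/C\bar{b})$ does not divide over $C$ if and only if $\bar{a} \ind_C^M \bar{b}$. Moreover, $T_K^*$ is simple and is not stable.
\end{theorem}
The only model-theoretic result that we quote is that every model maps into an e.c.\ (existentially closed) model. The other two main theorems of \cite{Kam23} are not needed for the proof, but they follow from the same lemmas.
\begin{theorem}[{\cite[Theorem 1.2]{Kam23}}]
\label{thm:ec}
The e.c.\ models of $T_K^*$ are exactly the finitely injective objects of $\Bil_K^*$. They are all infinite dimensional and non-degenerate.
\end{theorem}
\begin{theorem}[{\cite[Theorem 1.1]{Kam23}}]
\label{thm:category}
Linear independence is the unique simple independence relation on $\Bil_K^*$, and it is not stable. This category is an AECat and has the amalgamation property.
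\end{theorem}

\textbf{Overview.} Section \ref{sec:preliminaries} fixes the definitions. Sections \ref{sec:amalgamation} and \ref{sec:dividing} contain the entire proof of Theorem \ref{thm:main}. Theorems \ref{thm:ec} and \ref{thm:category} are proved in sections \ref{sec:ec} and \ref{sec:category}, where their terminology is also recalled. Section \ref{sec:comparison} compares the argument with earlier ones.

\section{Preliminaries}
\label{sec:preliminaries}
The definitions and notation are those of \cite{Kam23}. In particular, tuples may be infinite and $AB$ abbreviates $A \cup B$.

\subsection{Bilinear spaces}
Fix a field $K$ and one of three kinds of bilinear form: arbitrary, symmetric ($[x,y] = [y,x]$) or alternating ($[x,x] = 0$). From now on \emph{form} means a $K$-bilinear form of this kind, and a \emph{bilinear space} is a $K$-vector space with a form. An \emph{embedding} is an injective linear map that preserves the form. It is \emph{over $C$} if it fixes $C$ pointwise. Bilinear spaces and embeddings make up the category $\Bil_K^*$.
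\begin{fact}
\label{fact:pullback}
Sums and differences of forms on a vector space are forms. If $f: W \to V$ is a linear map into a bilinear space then the \emph{pullback} $(w, w') \mapsto [f(w), f(w')]$ is a form on $W$.
\end{fact}
\begin{fact}
\label{fact:equations}
A system of linear equations over a field, in any set of unknowns, is solvable if all of its finite subsystems are.
\end{fact}
The first fact is immediate. For the second, finite solvability ensures that sending each left-hand side to its right-hand side defines a linear functional on the span of the left-hand sides. Any extension of this functional to the span of the unknowns is a solution.
\begin{example}
\label{ex:double}
Let $V$ be a bilinear space with dual $V^\vee$. Put $\varepsilon = -1$ in the alternating case and $\varepsilon = 1$ otherwise. Then $\widehat{V} = V \oplus V^\vee$ is a bilinear space extending $V$, with the form
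\[
[v + \xi, w + \eta] = [v, w] + \xi(w) + \varepsilon \eta(v).
\]
It is \emph{non-degenerate}: no non-zero vector is orthogonal to the whole space on either side. Indeed, if the displayed expression vanishes for all $w$ and $\eta$ then taking $w = 0$ gives $v = 0$, and then $\xi = 0$. The other side is the same.
\end{example}
\begin{definition}
For subsets $A, B, C$ of a vector space $V$, \emph{linear independence} $A \ind_C^V B$ means that $\linspan{AC} \cap \linspan{BC} = \linspan{C}$, where $\linspan{-}$ is the linear span. By the modular law this is equivalent to
\begin{equation}
\label{eq:independence}
\linspan{A} \cap \linspan{BC} \subseteq \linspan{C}.
\end{equation}
\end{definition}

\subsection{Positive logic}
Background can be found in \cite{BY03a, PY18}. All \emph{formulas} are positive existential, so they are obtained from atomic formulas, $\top$ and $\bot$ using $\wedge$, $\vee$ and $\exists$. For formulas $\phi$ and $\psi$ the sentence $\forall \bar{x}(\phi(\bar{x}) \to \psi(\bar{x}))$ is called \emph{h-inductive}, and a \emph{theory} is a set of such sentences. Homomorphisms preserve formulas, and those that also reflect formulas are called \emph{immersions}. A model of a theory is \emph{e.c.}\ if all homomorphisms from it to models of the theory are immersions.
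\begin{fact}
\label{fact:ec}
Every model of a theory has a homomorphism into an e.c.\ model of that theory.
\end{fact}
\begin{definition}
The signature $\L_K$ consists of the usual signature of $K$-vector spaces, a relation symbol $\neq$, and a binary relation symbol $[x,y] = \lambda$ for each $\lambda \in K$. The theory $T_K^*$ consists of the h-inductive $\L_K$-sentences that hold in every bilinear space.
\end{definition}
A model of $T_K^*$ is thus a vector space in which $\neq$ is inequality, although some of its products $[a,b]$ may have no value. Homomorphisms between models are injective, and between bilinear spaces they are the same as embeddings.

For $\bar{a}$ and $C$ in an e.c.\ model $M$, the \emph{type} $\tp(\bar{a}/C)$ is the set of formulas over $C$ that $\bar{a}$ satisfies. A set of formulas over $M$ is \emph{consistent} if it is realised after mapping $M$ homomorphically into some model. By Fact \ref{fact:ec} it is equivalent to ask for a realisation in an e.c.\ extension. A sequence is \emph{$C$-indiscernible} if any two increasing subsequences of the same finite length have the same type over $C$.
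\begin{definition}
A type $p(\bar{x}, \bar{b}) = \tp(\bar{a}/C\bar{b})$ in an e.c.\ model $M$ \emph{divides over $C$} if some e.c.\ model $N \supseteq M$ contains a $C$-indiscernible sequence $(\bar{b}_i)_{i < \omega}$ of realisations of $\tp(\bar{b}/C)$ for which $\bigcup_{i < \omega} p(\bar{x}, \bar{b}_i)$ is inconsistent.
\end{definition}
\begin{definition}
A theory is \emph{simple} if, for some cardinal $\mu$, each type of a finite tuple over a subset $D$ of an e.c.\ model does not divide over some $D_0 \subseteq D$ with $|D_0| \leq \mu$. It is \emph{stable} if, for some cardinal $\mu$, there are at most $\mu$ types of finite tuples over each such $D$ with $|D| \leq \mu$.
\end{definition}

\section{Simultaneous amalgamation}
\label{sec:amalgamation}
A \emph{common left inverse} of a family of embeddings $f_i: B \to W$ is a linear map $\pi: W \to B$ with $\pi f_i = \id_B$ for all $i$. It is not required to preserve the form.
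\begin{lemma}
\label{lem:amalgamation}
Let $A$ and $B$ be subspaces of a bilinear space $V$. Let $(f_i: B \to W)_{i \in I}$ be embeddings that agree on $A \cap B$ and have a common left inverse $\pi$. Then there are a bilinear space $U \supseteq W$ and embeddings $g_i: V \to U$ that agree on $A$, such that $g_i$ extends $f_i$ and $g_i(V) \cap W = f_i(B)$ for each $i$.
\end{lemma}
\begin{proof}
Write $V = X \oplus B$, where $X$ contains a complement of $A \cap B$ in $A$. On $U = X \oplus W$ we put
\begin{equation}
\label{eq:form}
[x + w, x' + w']_U = [x + \pi w, x' + \pi w']_V - [\pi w, \pi w']_V + [w, w']_W,
\end{equation}
which is a form by Fact \ref{fact:pullback}. For $x = x' = 0$ the first two terms cancel, so $U$ extends $W$. For $w = f_i(b)$ and $w' = f_i(b')$ the last two terms cancel, and what remains is $[x + b, x' + b']_V$. So $g_i(x + b) = x + f_i(b)$ defines an embedding, which extends $f_i$ and satisfies $g_i(V) \cap W = f_i(B)$. The $g_i$ agree on $X$ and on $A \cap B$, hence on $A$.
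\end{proof}
A single embedding always has a left inverse, so taking $A = 0$ we obtain ordinary amalgamation (compare \cite[Proposition 3.9]{Kam23}).
\begin{corollary}
\label{cor:ap}
If $B \subseteq V$ are bilinear spaces then every embedding $f: B \to W$ extends to an embedding $g$ of $V$ into an extension of $W$, with $g(V) \cap W = f(B)$.
\end{corollary}

\section{Dividing in bilinear spaces}
\label{sec:dividing}
We first show that the missing products in a model can always be filled in.
\begin{lemma}
\label{lem:completion}
Every model $M$ of $T_K^*$ carries a form $\beta$ such that $\beta(a,b) = \lambda$ whenever $M \models [a,b] = \lambda$. Hence every e.c.\ model is a bilinear space, and every bilinear space embeds in an e.c.\ model.
\end{lemma}
\begin{proof}
Regard the values $\beta(a,b)$, for $a, b \in M$, as unknowns. Being a form is a system of linear equations in these unknowns, and each relation $[a,b] = \lambda$ that holds in $M$ adds one more equation. By Fact \ref{fact:equations} it suffices to find a form that satisfies any given finitely many of these relations.

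Expand the vectors involved in a basis of $M$. The conjunction of the given relations then reads $\phi(\bar{e})$, where $\bar{e}$ is a finite tuple of distinct basis vectors and $\phi(\bar{x})$ is $\bigwedge_{k < n} [s_k(\bar{x}), t_k(\bar{x})] = \lambda_k$ for some linear terms $s_k$ and $t_k$. The sentence $\forall \bar{x}(\phi(\bar{x}) \to \bot)$ fails in $M$, so it does not belong to $T_K^*$. This means that $V \models \phi(\bar{v})$ for some tuple $\bar{v}$ in some bilinear space $V$. Choose a linear map $M \to V$ that sends $\bar{e}$ to $\bar{v}$. The pullback along this map is the form we want.

The identity map is now a homomorphism from $M$ to the bilinear space $(M, \beta)$. If $M$ is e.c.\ then it is an immersion, so the two structures coincide. The last claim follows by Fact \ref{fact:ec}.
\end{proof}
\begin{lemma}
\label{lem:types}
Let $W$ be a subspace of an e.c.\ model $N$. Every embedding $f: W \to N$ preserves types.
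\end{lemma}
\begin{proof}
By Corollary \ref{cor:ap}, $f$ extends to an embedding $g: N \to U$ with $U \supseteq N$. As $N$ is e.c., both $g$ and the inclusion $N \subseteq U$ are immersions.
\end{proof}
If $\bar{b}_i$ realises $\tp(\bar{b}/C)$ then there is a unique embedding of $\linspan{C\bar{b}}$ over $C$ that sends $\bar{b}$ to $\bar{b}_i$, because a type records all linear equations, inequations and products.
\begin{lemma}
\label{lem:left-inverse}
In an e.c.\ model $N$, let $(\bar{b}_i)_{i < \omega}$ be a $C$-indiscernible sequence of realisations of $\tp(\bar{b}/C)$. Put $B = \linspan{C\bar{b}}$. Then the embeddings $f_i: B \to N$ over $C$ with $f_i(\bar{b}) = \bar{b}_i$ have a common left inverse.
\end{lemma}
\begin{proof}
We show that $\sum_{i < n} f_i(v_i) = 0$ implies $\sum_{i < n} v_i = 0$, for $v_i \in B$. Then $\sum_i f_i(v_i) \mapsto \sum_i v_i$ is a well-defined linear map on $\sum_i f_i(B)$, and any linear extension to $N$ will do.

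For each $v \in B$ there is a term $t$ over $C$ such that $f_j(v) = t(\bar{b}_j)$ for all $j$. So by indiscernibility we have $\sum_{i < n} f_{j_i}(v_i) = 0$ whenever $j_0 < \dots < j_{n-1}$. Fix $k < n$. Apply this to the indices $0, 2, \ldots, 2n-2$, and to the same indices with $2k$ replaced by $2k+1$. Subtracting gives $f_{2k}(v_k) = f_{2k+1}(v_k)$. By indiscernibility again, $f_j(v_k)$ does not depend on $j$. Therefore $f_0(\sum_i v_i) = \sum_i f_i(v_i) = 0$, and we are done because $f_0$ is injective.
\end{proof}
\begin{repeated-theorem}[Theorem \ref{thm:main}]
Let $M$ be an e.c.\ model of $T_K^*$, let $C \subseteq M$ and let $\bar{a}, \bar{b}$ be tuples in $M$ of any length. Then $\tp(\bar{a}/C\bar{b})$ does not divide over $C$ if and only if $\bar{a} \ind_C^M \bar{b}$. Moreover, $T_K^*$ is simple and is not stable.
\end{repeated-theorem}
\begin{proof}
Put $p(\bar{x}, \bar{b}) = \tp(\bar{a}/C\bar{b})$, $A = \linspan{C\bar{a}}$ and $B = \linspan{C\bar{b}}$. We use Lemma \ref{lem:completion} throughout to pass between e.c.\ models and bilinear spaces.

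\underline{Independence implies non-dividing.} Suppose that $A \cap B = \linspan{C}$. Let $(\bar{b}_i)_{i < \omega}$ be a $C$-indiscernible sequence of realisations of $\tp(\bar{b}/C)$ in an e.c.\ model $N \supseteq M$. The embeddings $f_i: B \to N$ of Lemma \ref{lem:left-inverse} agree on $A \cap B$ and have a common left inverse. By Lemma \ref{lem:amalgamation} they extend to embeddings $g_i: M \to U \supseteq N$ that all send $\bar{a}$ to the same tuple $\bar{a}'$. Each $g_i$ preserves formulas, fixes $C$ and sends $\bar{a}\bar{b}$ to $\bar{a}'\bar{b}_i$. So $\bar{a}'$ realises $\bigcup_{i < \omega} p(\bar{x}, \bar{b}_i)$ in $U$.

\underline{Dependence implies dividing.} Suppose that $v \in (A \cap B) \setminus \linspan{C}$, say $v = s(\bar{a}) = t(\bar{b})$ for terms $s$ and $t$ over $C$. Write $M = H \oplus Kv$ with $C \subseteq H$. We add copies $v_1, v_2, \ldots$ of $v_0 = v$ by setting
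\[
W = H \oplus \bigoplus_{i < \omega} Kv_i,
\]
with the form pulled back along the linear map $W \to M$ that fixes $H$ and sends every $v_i$ to $v$. Then $W$ extends $M$, and we extend $W$ to an e.c.\ model $N$. Let $\bar{b}_i$ be the image of $\bar{b}$ under the linear map $M \to W$ that fixes $H$ and sends $v$ to $v_i$. Thus $\bar{b}_0 = \bar{b}$ and $t(\bar{b}_i) = v_i$.

Every permutation of the $v_i$ induces an automorphism of $W$ over $H$, which permutes the $\bar{b}_i$ in the same way. By Lemma \ref{lem:types}, $(\bar{b}_i)_{i < \omega}$ is therefore $C$-indiscernible in $N$. Since $p(\bar{x}, \bar{b}_i)$ contains $s(\bar{x}) = t(\bar{b}_i)$ and $v_0 \neq v_1$, the set $p(\bar{x}, \bar{b}_0) \cup p(\bar{x}, \bar{b}_1)$ is already inconsistent.

\underline{Simplicity.} Let $\bar{a}$ be finite and $D \subseteq M$. The space $\linspan{\bar{a}} \cap \linspan{D}$ is finite dimensional, so it lies in $\linspan{D_0}$ for some finite $D_0 \subseteq D$. By \eqref{eq:independence} we have $\bar{a} \ind_{D_0}^M D$, so $\tp(\bar{a}/D)$ does not divide over $D_0$.

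\underline{Instability.} Given a cardinal $\mu$, let $V$ have the zero form and a basis $D$ of size $\mu$. Embed the space $\widehat{V}$ of Example \ref{ex:double} in an e.c.\ model. We have $[\xi, d] = \xi(d)$ for $\xi \in V^\vee$ and $d \in D$. So the $|K|^\mu > \mu$ elements of $V^\vee$ have distinct types over $D$.
\end{proof}

\section{The existentially closed models}
\label{sec:ec}
A bilinear space $V$ is \emph{finitely injective} if, for all finite dimensional bilinear spaces $A \subseteq B$, every embedding $A \to V$ extends to an embedding $B \to V$. In \cite{Kam23} the injectivity of this extension is obtained from formulas that define linear independence. We follow the same proof, but use Example \ref{ex:double} in place of those formulas.
\begin{repeated-theorem}[Theorem \ref{thm:ec}]
The e.c.\ models of $T_K^*$ are exactly the finitely injective objects of $\Bil_K^*$. They are all infinite dimensional and non-degenerate.
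\end{repeated-theorem}
\begin{proof}
Let $V$ be e.c., so it is a bilinear space by Lemma \ref{lem:completion}. Let $A \subseteq B$ be finite dimensional and let $f: A \to V$ be an embedding. Replacing $B$ by $\widehat{B}$, we may assume that $B$ is non-degenerate. Extend a basis $\bar{a}$ of $A$ to a basis $\bar{a}\bar{b}$ of $B$, and let $\chi(\bar{x}, \bar{y})$ list the products of these basis vectors. By Corollary \ref{cor:ap} the formula $\exists \bar{y} \chi(f(\bar{a}), \bar{y})$ holds in an extension of $V$, and hence in $V$. A witness gives a form-preserving linear map $B \to V$ extending $f$. Its kernel is orthogonal to all of $B$, so it is zero.

Conversely, let $V$ be finitely injective. Let $h: V \to N$ be a homomorphism into a model with $N \models \psi(h(\bar{a}), \bar{b})$, where $\psi$ is quantifier-free and the tuples are finite. We must show that $V \models \exists \bar{y} \psi(\bar{a}, \bar{y})$. By Lemma \ref{lem:completion} we may assume that $N$ is a bilinear space, and then that $h$ is an inclusion. Now embed $\linspan{\bar{a}\bar{b}}$ into $V$ over $\linspan{\bar{a}}$.

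Finally, a finitely injective $V$ contains subspaces of every finite dimension. It is non-degenerate because each $v \in V$ lies in a copy of $\widehat{\linspan{v}}$ inside $V$.
\end{proof}

\section{The canonical independence relation}
\label{sec:category}
This section uses no positive logic. Following \cite{Kam20, Kam23}, an \emph{AECat} is an accessible category with directed colimits whose arrows are all monomorphisms. An \emph{independence relation} on $\Bil_K^*$ is a ternary relation on the subspaces of each bilinear space, with subsets standing for their spans. By Corollary \ref{cor:ap}, tuples $\bar{a}$ and $\bar{a}'$ can be identified in an amalgam over $C$ (they have the same \emph{Galois type} over $C$) exactly when some embedding of $\linspan{C\bar{a}}$ over $C$ sends $\bar{a}$ to $\bar{a}'$. We can therefore state the axioms from \cite[section 3]{Kam23} in terms of embeddings.
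\begin{definition}
\label{def:simple-relation}
An independence relation $\ind'$ is \emph{simple} if it has the following properties. The first one allows us to omit the ambient space $V$ from the notation.
\begin{description}
\item[Invariance] Embeddings preserve and reflect $\ind'$.
\item[Monotonicity] $A \ind'_C B$ implies $A \ind'_C B_0$ for $B_0 \subseteq B$.
\item[Base Monotonicity] $A \ind'_C B$ implies $A \ind'_D B$ for $C \subseteq D \subseteq B$.
\item[Transitivity] $A \ind'_C D$ and $A \ind'_D B$ imply $A \ind'_C B$ for $C \subseteq D \subseteq B$.
\item[Symmetry] $A \ind'_C B$ implies $B \ind'_C A$.
\item[Existence] $A \ind'_C C$ for all $A$ and $C$.
\item[Finite Character] $A \ind'_C B$ holds as soon as $A \ind'_C B_0$ holds for all finite dimensional $B_0 \subseteq B$.
\item[Local Character] Given $A$ and $B$, we have $A \ind'_D B$ for some $D \subseteq B$ with $\dim D \leq \dim A$.
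\item[Extension] Given $A \ind'_C B$ and $D \subseteq V$, some embedding $g$ over $B + C$ of $A + B + C$ into an extension of $V$ satisfies $g(A) \ind'_C B + D$.
\item[3-amalgamation] Consider a commuting diagram of embeddings
\[
D \to A, B, C, \qquad A, B \to V_1, \qquad A, C \to V_2, \qquad B, C \to V_3,
\]
such that the two images in each $V_i$ are independent over the image of $D$. Then there are embeddings $h_i: V_i \to U$ that make the whole diagram commute, such that the images in $U$ satisfy $A \ind'_D V_3$.
\end{description}
A \emph{stable} independence relation must also have the following property.
\begin{description}
\item[Stationarity] If $g: A + C \to V$ is an embedding over $C$ with $A \ind'_C B$ and $g(A) \ind'_C B$, then $g$ extends to an embedding of $A + B + C$ over $B + C$.
\end{description}
\end{definition}
Uniqueness of such a relation is obtained in \cite{Kam23} from \cite[Theorem 1.1]{Kam20}. We deduce it from Lemma \ref{lem:amalgamation}. The use of a long independent sequence in the second half of the proof is the standard argument from \cite{KP97}.
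\begin{proposition}
\label{prop:unique}
Every simple independence relation $\ind'$ on $\Bil_K^*$ equals $\ind$.
\end{proposition}
\begin{proof}
By \textsc{Extension} with $D = C$, \textsc{Invariance} and \textsc{Monotonicity}, $A \ind'_C B$ is equivalent to $A \ind'_C B + C$. By \textsc{Symmetry} the base can thus be added to either side. So let $A, B, C \subseteq V$ with $C \subseteq A \cap B$. We show that $A \ind'_C B$ if and only if $A \cap B = C$.

Suppose that $A \ind'_C B$ and put $E = A \cap B$. By \textsc{Monotonicity} and \textsc{Symmetry} we have $E \ind'_C E$. Corollary \ref{cor:ap} gives an inclusion $\iota: E \to W$ and an embedding $f: E \to W$ over $C$ with $f(E) \cap E = C$. An embedding over $E$ cannot move $E$, so \textsc{Extension} and \textsc{Monotonicity} give $E \ind'_C f(E)$. Apply \textsc{3-amalgamation} to three copies of $E$ over $C$, taking $V_1 = V_2 = E$ with identity maps and $V_3 = W$ with the maps $\iota$ and $f$. We get $h_3 \iota = h_1 = h_2 = h_3 f$. Hence $\iota = f$, and so $E = C$.

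Now suppose that $A \cap B = C$, and let $\kappa > \dim A$ be an infinite regular cardinal. Using Corollary \ref{cor:ap}, \textsc{Existence} and \textsc{Extension} at successor steps and unions at limits, build a chain of bilinear spaces $(W_i)_{i \leq \kappa}$ with $W_0 = C$, and embeddings $f_i: B \to W_{i+1}$ over $C$ with $f_i(B) \ind'_C W_i$. By the previous paragraph $f_i(B) \cap W_i = C$. So we can construct a common left inverse $W_\kappa \to B$ recursively: start with the inclusion of $C$, and at each step glue the map on $W_i$ to $f_i^{-1}$ and extend linearly to $W_{i+1}$. Lemma \ref{lem:amalgamation} extends the $f_i$ to embeddings $g_i: V \to U \supseteq W_\kappa$ that all send $A$ to the same subspace $A'$.

By \textsc{Local Character}, regularity of $\kappa$ and \textsc{Base Monotonicity} there is $i < \kappa$ with $A' \ind'_{W_i} W_\kappa$. It follows that $f_i(B) \ind'_{W_i} A' + W_i$. Since $f_i(B) \ind'_C W_i$, \textsc{Transitivity} gives $f_i(B) \ind'_C A' + W_i$. In particular $g_i(A) \ind'_C g_i(B)$, and $A \ind'_C B$ follows by \textsc{Invariance}.
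\end{proof}
By enlarging $\kappa$, the same proof allows any bound in \textsc{Local Character} that depends only on $\dim A$. It remains to check the axioms for $\ind$, where we follow \cite[section 3]{Kam23}.
\begin{repeated-theorem}[Theorem \ref{thm:category}]
Linear independence is the unique simple independence relation on $\Bil_K^*$, and it is not stable. This category is an AECat and has the amalgamation property.
\end{repeated-theorem}
\begin{proof}
All arrows are injective and directed colimits are directed unions. The finite dimensional bilinear spaces are thus finitely presentable. They form a set up to isomorphism, and every object is a directed union of them. So $\Bil_K^*$ is an AECat, and amalgamation is Corollary \ref{cor:ap}.

\textsc{Symmetry} of $\ind$ is clear. The other properties up to \textsc{Local Character} are read off from \eqref{eq:independence}, taking $D = A \cap B$ for the last one. For \textsc{Extension}, Corollary \ref{cor:ap} gives an embedding $g$ over $B + C$ of $V$ into an extension of $V$, with $g(V) \cap V = B + C$. If $A \ind_C B$ then $g(A) \cap V = g(A \cap (B + C)) \subseteq C$, so $g(A) \ind_C V$.

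For \textsc{3-amalgamation}, extend a basis $E_D$ of $D$ to bases $E_A, E_B, E_C$ of $A, B, C$, named so that any two meet in $E_D$. By independence we can regard $E_A E_B$, $E_A E_C$ and $E_B E_C$ as parts of bases $E_1, E_2, E_3$ of $V_1, V_2, V_3$, with all the added vectors distinct. The pairwise intersections of the $E_i$ are $E_A$, $E_B$ and $E_C$, so the three matrices of products agree where they overlap. Setting all other products equal to $0$ defines a form of the fixed kind on the vector space $U$ with basis $E_1 E_2 E_3$. As $E_A \cap E_3 = E_D$, we have $A \ind_D V_3$ in $U$.

So $\ind$ is simple, and it is unique by Proposition \ref{prop:unique}. Finally, let $V$ have basis $a, b$ and the zero form, and take $\xi \in V^\vee$ with $\xi(b) = 1$. In $\widehat{V}$ the map $a \mapsto \xi$ is an embedding of $Ka$, and both $Ka$ and $K\xi$ are independent from $Kb$ over $0$. Since $[a, b] = 0$ and $[\xi, b] = 1$, \textsc{Stationarity} fails.
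\end{proof}

\section{Comparison to earlier proofs}
\label{sec:comparison}
\subsection{The axiomatic approach}
In \cite{Kam23} all reasoning about indiscernible sequences is left to \cite[Theorem 1.51]{BY03b}. To prove such a theorem one has to make an arbitrary indiscernible sequence independent over a larger base, and then apply the independence theorem repeatedly, followed by compactness. In the other direction one has to extract an indiscernible sequence from a long independent one. In our proof of Theorem \ref{thm:main} the first task is done in one step by \eqref{eq:form}, over the original base, and the second is done by copying one vector. The axioms in Definition \ref{def:simple-relation} and the comparison of Galois types with positive types play no part.

That e.c.\ models are bilinear spaces is proved in \cite[Lemmas 4.4 and 4.5]{Kam23} by analysing the formulas that contradict $[x,y] = \lambda$. The idea of treating products as unknowns in a linear system comes from there. By pulling back along a map that need not be injective, Lemma \ref{lem:completion} can ignore all equations and inequations between vectors. It needs no elimination of variables and no case distinctions. Lemma \ref{lem:types} and the count of types for instability are essentially the arguments of \cite{Kam23}.

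\subsection{Direct computations of dividing}
The phenomenon behind Lemma \ref{lem:left-inverse} is well known: in a stable theory, such as that of vector spaces, an indiscernible sequence is independent over its kernel (see for example \cite[Lemma 3.3]{MPZ19}). For the two-sorted first-order theory, Bossut \cite{Bos23} extends an indiscernible sequence backwards, so that its terms become linearly disjoint over the new part, and then prescribes the same products with every term. Conant \cite[section 7]{Con17} relates dividing to intersections of algebraic closures in free amalgamation theories. The common left inverse and formula \eqref{eq:form} carry out this kind of argument over a fixed field without changing the sequence or the base.
\begin{remark}
Sections \ref{sec:amalgamation} and \ref{sec:dividing} also prove Theorem \ref{thm:main} for forms that are sesquilinear with respect to an automorphism of $K$, or Hermitian with respect to an involution of $K$, where no positivity is imposed. Fact \ref{fact:pullback} holds for these forms, and only two changes are needed. In the Hermitian case the system in Lemma \ref{lem:completion} is made linear by writing each unknown in coordinates over the fixed field, over which $K$ has degree at most $2$. For instability, use the space with basis $D \cup \{e_S : S \subseteq D\}$, where $[e_S, d] = [d, e_S] = 1$ for $d \in S$ and all other products of basis vectors are $0$. This answers the commutative case of Dobrowolski's question \cite[Question 4.19]{Kam23}. We make no claim about division rings.
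\end{remark}

\end{document}
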